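\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}{Corollary}
\renewcommand{\thecorx}{\Alph{corx}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\operatorname{GSpec}}
\newcommand{\spc}{\operatorname{sp}}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\ii}{\mathbf i}
\newcommand{\ol}{\overline}

\title[Invariant prime ideals of quantum nilpotent algebras]{Inclusions between torus-invariant prime ideals of quantum nilpotent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

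\begin{document}

\begin{abstract}
We determine the inclusions between the torus-invariant prime ideals of an arbitrary quantum nilpotent algebra, by a recursion on the number of generators. The resulting poset has the lifting property of the Bruhat order; in particular, it is Eulerian. We deduce that this poset is isomorphic to the poset of invariant Poisson prime ideals of a semiclassical limit as soon as the two have the same cardinality. As an application, we prove that the invariant prime ideals of the subalgebra of a bosonic extension attached to a positive braid form the Bruhat interval below the Demazure product of the braid, in every symmetrizable type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Quantum nilpotent algebras, also called CGL extensions \cite{LLR}, are iterated Ore extensions with a compatible torus action. They include quantum matrices, quantum Schubert cells and quantized Weyl algebras. By Goodearl and Letzter \cite{GLe}, such an algebra $R$ has finitely many invariant prime ideals, and these index a partition of the prime spectrum into spectra of Laurent polynomial rings. The closure order on the strata is the inclusion order on the set $\Sp R$ of invariant primes. Our purpose is to determine this order.

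Cauchon's algorithm \cite{Cau} labels the elements of $\Sp R$ by subsets of the set of generators, called Cauchon diagrams. An inclusion of ideals, however, need not come from an inclusion of diagrams. The order was found for quantum matrices by Launois \cite{Lau}. For quantum Schubert cells of finite type, M\'eriaux and Cauchon \cite{MC} identified the diagrams, and Yakimov \cite{Yak}, building on Joseph \cite{Jos} and Gorelik \cite{Gor}, proved that the poset is a Bruhat interval. These descriptions of the order use quantum minors or Demazure modules. For general $R$, Goodearl and Launois \cite{GLa} proved normal separation and catenarity, but to our knowledge the order has not been described.

Write $R=A[x;\sigma,\delta]$ for the last Ore extension. The invariant primes of $R$ fall into two families (Lemma~\ref{lem:two}). Those not containing $x$ are ideals $J^\natural$, indexed by all $J\in\Sp A$. Those containing $x$ are the ideals $Q^\flat=Q+Rx$, indexed by the $Q\in\Sp A$ with $\delta(A)\subset Q$. Within each family the order is that of $\Sp A$, and no $Q^\flat$ is contained in a $J^\natural$. Our first result decides the remaining case. Let $J^\circ$ be the largest $\delta$-stable ideal contained in $J$.

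\begin{thmx}[Theorem~\ref{thm:order}]\label{A}
We have $J^\natural\subset Q^\flat$ if and only if $J^\circ\subset Q$.
\end{thmx}

\begin{corx}[Corollary~\ref{cor:zircon}]
For every quantum nilpotent algebra $R$, the poset $\Sp R$ is a zircon in the sense of Marietti \cite{Mar}. In particular, all its intervals are Eulerian.
\end{corx}

Goodearl \cite{Goo} conjectured that the prime spectrum of a generic quantized coordinate ring is homeomorphic to the Poisson prime spectrum of its semiclassical limit. Launois and Lecoutre \cite{LL} developed the Poisson version of Cauchon's algorithm, which allows one to compare the invariant primes on the two sides as sets. We compare them as posets.

\begin{thmx}[Theorem~\ref{thm:limit}]\label{B}
Let $\ol R$ be a semiclassical limit of a quantum nilpotent algebra $R$, and let $\Sp\ol R$ be its poset of invariant Poisson primes. There is a natural injection $\Sp R\to\Sp\ol R$. It is an isomorphism of posets if and only if the two sets have the same cardinality.
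\end{thmx}

The condition on cardinalities cannot be dropped (Example~\ref{ex:degenerate}). Theorem~\ref{B} concerns the torus-invariant part of Goodearl's conjecture only: we do not treat inclusions between non-invariant primes.

Our last result is about the bosonic extension $\hA$ of a symmetrizable Cartan matrix. This algebra arose as a quantum Grothendieck ring \cite{HL}. Its braid group symmetries were established in all finite types in \cite{JLO}, and in general in \cite{KKOP2}. They attach a subalgebra $\hA(\ii)$ to every word $\ii$, depending only on the positive braid of $\ii$ \cite{OP,KKOP2}.

\begin{thmx}[Theorem~\ref{thm:boson}]\label{C}
The poset $\Sp\hA(\ii)$ is isomorphic to the Bruhat interval $[1,w]$, where $w$ is the Demazure product of $\ii$.
\end{thmx}

For reduced words in finite type this is the poset isomorphism of \cite{Yak}. In rank one, the prime spectra were determined by Fish and Jordan \cite{FJ}. Related Poisson structures on products of flag varieties are studied in \cite{LM}.

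The difficulty in Theorem~\ref{A} is that $J^\natural$ is defined by contraction from $R[x^{-1}]$, so we have no generators for it. We prove instead, by induction, that every inclusion of invariant primes is realized by a valuation. We apply the flow of $\delta$ to a valuation centred at $Q$, with a time parameter of infinitesimal negative value. As $\delta$ vanishes modulo $Q$, the centre does not move, and a Riccati equation forces the image of $x$ in $R/J^\natural$ to have positive value.

Section~\ref{sec:qna} collects what we need about quantum nilpotent algebras. Theorem~\ref{A} and its corollary are proved in Section~\ref{sec:val}. Sections~\ref{sec:limit} and~\ref{sec:boson}, which are independent of each other, contain the proofs of Theorems~\ref{B} and~\ref{C}.

\subsection*{Convention}
\begin{itemize}
\item Gradings are by a free abelian group $X$ of finite rank. An element is understood to be homogeneous whenever its degree appears.
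\item In $A[x;\sigma,\delta]$ we have $xa=\sigma(a)x+\delta(a)$.
\item For a graded noetherian domain $B$, we write $D(B)$ for its Ore localization at all nonzero homogeneous elements.
\end{itemize}

\section{Quantum nilpotent algebras}\label{sec:qna}

This section recalls how graded primes behave under one Ore extension. The material is essentially known \cite{Cau,GLe,GY,LLR}. We include short proofs, since we need their Poisson versions later.

\subsection{Definition}

\begin{definition}
A \emph{quantum nilpotent algebra} over a field $k$ is a graded iterated Ore extension
\[
R=k[x_1][x_2;\sigma_2,\delta_2]\cdots[x_N;\sigma_N,\delta_N]
\]
in which the $x_j$ are homogeneous, the $\delta_j$ are locally nilpotent, and $\sigma_j(a)=h_j(\deg a)a$ for characters $h_1,\dots,h_N\colon X\to k^\times$ such that no $h_j(\deg x_j)$ is a root of unity.
\end{definition}

The ideals invariant under the torus $\operatorname{Hom}(X,k^\times)$ are the graded ones. We write $\Sp R$ for the poset of graded prime ideals. It is finite, and its elements are completely prime \cite{GLe}.

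From now on we write $R=A[x;\sigma,\delta]$ for the last extension, and put $h=h_N$ and $\lambda=h(\deg x)$. The map $\delta$ is homogeneous of degree $\deg x$.

\subsection{Deleting the derivation}

The following map is the inverse of Cauchon's deleting derivations isomorphism.

\begin{theorem}[\cite{Cau}]
The powers of $x$ form an Ore set in $R$. There is a graded isomorphism $\iota\colon R[x^{-1}]\to A[x^{\pm1};\sigma]$ such that $\iota(x)=x$ and
\begin{equation}\label{eq:iota}
\iota(a)=\sum_{n\ge0}\frac{\delta^n(a)\,x^{-n}}{h(\deg a)^n\,\lambda^{n(n-1)/2}\,(\lambda-1)\cdots(\lambda^n-1)}\qquad(a\in A).
\end{equation}
\end{theorem}

We call $Q\in\Sp A$ \emph{stable} if $\delta(Q)\subset Q$, and \emph{fixed} if $\delta(A)\subset Q$. For $J\in\Sp A$ and for fixed $Q$, set
\begin{gather*}
J^\natural=R\cap\iota^{-1}(J[x^{\pm1}]),\qquad
Q^\flat=\Bigl\{\sum_n a_nx^n\in R\Bigm| a_0\in Q\Bigr\},\\
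J^\circ=\{a\in A\mid\delta^n(a)\in J\text{ for all }n\ge0\}.
\end{gather*}

\begin{lemma}\label{lem:two}\hfill
\begin{enumerate}[\rm(a)]
\item The map $J\mapsto J^\natural$ is a poset isomorphism from $\Sp A$ onto the set of graded primes of $R$ not containing $x$.
\item The map $Q\mapsto Q^\flat$ is a poset isomorphism from the set of fixed primes onto the set of graded primes of $R$ containing $x$.
\item We have $J^\natural\cap A=J^\circ$, and this is the largest stable prime contained in $J$. If $Q$ is stable, then $Q^\natural=QR$.
\end{enumerate}
\end{lemma}

\begin{proof}
A graded ideal of $A[x^{\pm1};\sigma]$ is preserved by the automorphism $f\mapsto h(\deg f)\,x^{-1}fx$. This automorphism acts on $Ax^n$ by $\lambda^n$, and these scalars are distinct. Hence the ideal is extended from $A$, and (a) follows by localization. Part (b) holds because $R/(x)=A/(\delta(A))$.

The first assertion of (c) is read off from \eqref{eq:iota}. If $Q$ is stable, then $QR\subset Q^\natural$. Equality holds because $\iota$ preserves the coefficient of the highest power of $x$.
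\end{proof}

\subsection{Primes over a stable prime}

\begin{lemma}\label{lem:inner}
Let $Q$ be stable, and extend $\sigma$ and $\delta$ to $D=D(A/Q)$.
\begin{enumerate}[\rm(a)]
\item There is $d\in D$, homogeneous of degree $\deg x$, such that $\delta(a)=da-\sigma(a)d$ for all $a\in D$. In particular,
\begin{equation}\label{eq:riccati}
\delta(d)=(1-\lambda)d^2,
\end{equation}
and $d=0$ if and only if $Q$ is fixed.
\item Exactly two graded primes of $R$ meet $A$ in $Q$. They are $QR$ and the kernel $Q^+\supset QR$ of the homomorphism $R\to D$ that extends $A\to A/Q$ and sends $x$ to $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every graded prime factor of a quantum nilpotent algebra can be turned into a quantum torus with homogeneous generators by successively adjoining inverses of homogeneous elements. This follows by induction from
\[
(R/J^\natural)[x^{-1}]\cong(A/J)[x^{\pm1};\sigma],\qquad R/Q^\flat\cong A/Q.
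\]
Let $T\subset D$ be such a torus for $A/Q$, with monomial basis $\{t^a\}_{a\in\Z^r}$. Since $\delta(s^{-1})=-\sigma(s)^{-1}\delta(s)s^{-1}$, we have $\delta(T)\subset T$.

On $T$, the map $\delta$ is a finite sum of $\sigma$-derivations of the form $t^a\mapsto c(a)t^mt^a$, with $\deg t^m=\deg x$. For such a summand, define a character $\chi$ of $\Z^r$ by $\sigma(t^a)t^m=\chi(a)t^mt^a$. Then $\chi(m)=\lambda$. The Leibniz rule gives $c(a+b)=c(a)+\chi(a)c(b)$. Comparing $c(a+m)$ with $c(m+a)$, we get
\[
(1-\lambda)\,c(a)=c(m)\,(1-\chi(a)).
\]
So the summand is the inner $\sigma$-derivation defined by $c(m)(1-\lambda)^{-1}t^m$. Let $d$ be the sum of these elements. The formula for $\delta$ extends from $T$ to $D$, and taking $a=d$ gives \eqref{eq:riccati}.

(b) The primes in question correspond to the graded primes of $D[x;\sigma,\delta]=D[y;\sigma]$, where $y=x-d$. The ring $D$ has no nonzero proper graded ideal. Neither has $D[y^{\pm1};\sigma]$, by the argument for Lemma~\ref{lem:two}(a). Thus the graded primes of $D[y;\sigma]$ are $0$ and $(y)$.
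\end{proof}

If $Q$ is fixed, then $Q^+=Q^\flat$. Otherwise $Q^+=J^\natural$, where $J$ is the unique non-stable graded prime with $J^\circ=Q$.

\section{Valuations and the inclusion order}\label{sec:val}

Here we prove Theorem~\ref{A} and derive the lifting property.

\subsection{Graded valuations}

A \emph{graded valuation} of a graded domain $B$ is a map $v\colon B\to\Gamma\cup\{\infty\}$, with $\Gamma$ a totally ordered abelian group, such that $v^{-1}(\infty)=\{0\}$, $v(k^\times)=0$,
\[
v(ab)=v(a)+v(b),\qquad v(a+b)\ge\min(v(a),v(b)),
\]
and the value of an element is the least value of its homogeneous components. If $B$ is noetherian, $v$ extends uniquely to a graded valuation of $D(B)$.

Let $J\subset K$ be graded primes of $A$. A graded valuation of $A/J$ is \emph{centred at $K$} if it is nonnegative and the elements of positive value are exactly those of $K/J$.

Given a graded valuation $v$ of $A/J$ and $\epsilon\in\Gamma$, put
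\begin{equation}\label{eq:gauss}
v_\epsilon\Bigl(\sum_n a_nx^n\Bigr)=\min_n\bigl(v(a_n)+n\epsilon\bigr).
\end{equation}
This is a graded valuation of $(A/J)[x^{\pm1};\sigma]$. Indeed, $v\circ\sigma=v$, so the proof of Gauss's lemma applies: in each of two factors, take the least $n$ at which the minimum is attained.

\begin{proposition}\label{prop:flow}
Let $Q\subset Q'$ be stable primes. Suppose that $A/Q$ has a graded valuation centred at $Q'$.
\begin{enumerate}[\rm(a)]
\item If $Q'$ is fixed, then $Q^+\subset Q'^\flat$, and both $R/QR$ and $R/Q^+$ have graded valuations centred at $Q'^\flat$.
\item In all cases, $Q^+\subset Q'^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v$ be the given valuation. Embed its value group $\Gamma$ as the first factor of $\Gamma\times\Z$, ordered lexicographically. Take $\epsilon=(0,1)$ for (a), and $\epsilon=0$ for (b). In either case, every multiple of $\epsilon$ is smaller than every positive element of $\Gamma$.

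By Lemma~\ref{lem:two}(c), $\iota$ embeds $R/QR$ in $(A/Q)[x^{\pm1};\sigma]$. So $v_\epsilon\circ\iota$ is a graded valuation of $R/QR$. By \eqref{eq:iota}, its restriction $v'$ to $A/Q$ is given on homogeneous elements by
\begin{equation}\label{eq:flow}
v'(a)=\min_{n\ge0}\bigl(v(\delta^n(a))-n\epsilon\bigr).
\end{equation}

We claim that $v'$ is centred at $Q'$. In (a), every term with $n\ge1$ is positive, because $\delta(A)\subset Q'$. In (b), every term is nonnegative, and all of them are positive exactly when $a\in Q'$, because $Q'$ is stable. This proves the claim.

Formula \eqref{eq:flow} also gives
\begin{equation}\label{eq:gain}
v'(\delta(a))\ge v'(a)+\epsilon
\end{equation}
for homogeneous $a\in A/Q$. Since
\[
\delta(s^{-1}a)=\sigma(s)^{-1}\bigl(\delta(a)-\delta(s)s^{-1}a\bigr),
\]
the same inequality holds for all homogeneous elements of $D(A/Q)$. Apply it to the element $d$ of Lemma~\ref{lem:inner}. If $d\ne0$, then \eqref{eq:riccati} gives $2v'(d)\ge v'(d)+\epsilon$. Hence, whether or not $d$ vanishes,
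\begin{equation}\label{eq:d}
v'(d)\ge\epsilon.
\end{equation}
Now $R/Q^+$ is the subring $\sum_{n\ge0}(A/Q)d^n$ of $D(A/Q)$. So $v'$ is nonnegative on $R/Q^+$.

(a) Let $r=\sum_na_nx^n\in R$. Since $\epsilon>0$, the value $v'(\sum_na_nd^n)$ is positive if and only if $a_0\in Q'$, that is, if and only if $r\in Q'^\flat$. For $r\in Q^+$ this value is $\infty$. Thus $Q^+\subset Q'^\flat$, and $v'$ is a valuation of $R/Q^+$ centred at $Q'^\flat$. In the same way, the valuation $v_\epsilon\circ\iota$ of $R/QR$ is centred at $Q'^\flat$, since it takes the value $\epsilon$ on $x$.

(b) The elements of $R$ whose image in $R/Q^+$ has positive value form a graded prime. It contains $Q^+$ and meets $A$ in $Q'$. By Lemma~\ref{lem:inner}(b), it is contained in $Q'^+$.
\end{proof}

\subsection{The order}

\begin{theorem}\label{thm:order}
Let $R=A[x;\sigma,\delta]$ be a quantum nilpotent algebra.
\begin{enumerate}[\rm(a)]
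\item For $J\in\Sp A$ and a fixed prime $Q$, we have $J^\natural\subset Q^\flat$ if and only if $J^\circ\subset Q$.
\item For all $P\subset P'$ in $\Sp R$, there is a graded valuation of $R/P$ centred at $P'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (b) is trivial for the algebra $k$. By induction we may assume that it holds for $A$.

(a) If $J^\natural\subset Q^\flat$, intersecting with $A$ gives $J^\circ\subset Q$. Conversely, if $J^\circ\subset Q$, then
\[
J^\natural\subset(J^\circ)^+\subset Q^\flat
\]
by Lemma~\ref{lem:inner}(b) and Proposition~\ref{prop:flow}(a).

(b) If $P=J^\natural$ and $P'=K^\natural$, take a graded valuation $v$ of $A/J$ centred at $K$, and use $v_0\circ\iota$. If $P=Q^\flat$, then $R/P=A/Q$ and the induction hypothesis applies. In the remaining case, $P=J^\natural$ and $P'=Q^\flat$. Then $J^\circ\subset Q$, and $P$ is either $J^\circ R$ or $(J^\circ)^+$. Proposition~\ref{prop:flow}(a) provides the valuation.
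\end{proof}

\begin{example}
For quantum $2\times2$ matrices, $A$ is a quantum affine space on $x_{11},x_{12},x_{21}$, and $x=x_{22}$. The map $\delta$ kills $x_{12}$ and $x_{21}$, and sends $x_{11}$ to a nonzero multiple of $x_{12}x_{21}$. Of the eight graded primes of $A$, six are fixed, and only $J=(x_{11})$ is not stable. Here $J^\natural$ is generated by the quantum determinant. As $J^\circ=0$, it lies in all six primes $Q^\flat$, although $J\subset Q$ for only three of them.
\end{example}

\subsection{Special matchings}

Write $\lessdot$ for the covering relation of a finite poset. A \emph{special matching} \cite{BCM} is an involution $M$ such that each $p$ covers or is covered by $M(p)$, and such that $p\lessdot p'$ implies $M(p)=p'$ or $M(p)<M(p')$. The poset is a \emph{zircon} if, for each non-minimal $p$, the set of elements $\le p$ has a special matching \cite{Mar,Hul}. Zircons are graded, and their intervals are Eulerian \cite{Mar,Hul}.

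\begin{corollary}\label{cor:zircon}
The involution $M$ that exchanges $QR$ and $Q^+$, for each stable $Q$, is a special matching of $\Sp R$. The poset $\Sp R$ is a zircon.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:inner}(b), $M$ is well defined and $QR\lessdot Q^+$. Let $P\lessdot P'$ with $M(P)\ne P'$. Then $P$ and $P'$ meet $A$ in stable primes $Q\subsetneq Q'$. By Theorem~\ref{thm:order}(b) and Proposition~\ref{prop:flow}(b), we have $Q^+\subsetneq Q'^+$.

If $P'=Q'R$, then $M(P)\subset Q^+\subsetneq M(P')$. If $P'=Q'^+$, then $P\ne QR$, because $QR\subsetneq Q'R\subsetneq Q'^+$. Hence $M(P)=QR\subsetneq M(P')$. So $M$ is special.

By Proposition~\ref{prop:flow}(b), $M$ preserves the set of graded primes contained in a given $Q^+$. The graded primes contained in $QR=Q^\natural$ form a poset isomorphic to that of the graded primes of $A$ contained in $Q$. The second assertion follows by induction.
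\end{proof}

\section{Semiclassical limits}\label{sec:limit}

We now carry out the same recursion for Poisson algebras and compare the two posets.

\subsection{The Poisson recursion}

Let $k$ have characteristic zero, and let $\mathcal O=k[q]_{(q-1)}$. Consider a graded iterated Ore extension
\[
R_{\mathcal O}=\mathcal O[x_1][x_2;\sigma_2,\delta_2]\cdots[x_N;\sigma_N,\delta_N]
\]
of $\mathcal O$-algebras with homogeneous generators. Assume that $\sigma_j(a)=q^{\ell_j(\deg a)}a$, for homomorphisms $\ell_1,\dots,\ell_N\colon X\to\Z$ with $\ell_j(\deg x_j)\ne0$. Assume also that each $\delta_j$ is locally nilpotent and divisible by $q-1$.

Then $R=k(q)\otimes_{\mathcal O}R_{\mathcal O}$ is a quantum nilpotent algebra. Its \emph{semiclassical limit} is the polynomial ring $\ol R=R_{\mathcal O}/(q-1)$, with the Poisson bracket induced by $(ab-ba)/(q-1)$. We write $\Sp\ol R$ for the poset of graded prime ideals that are Poisson ideals.

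Put $\ell=\ell_N$ and $\kappa=\ell(\deg x)$, and let $\ol\delta$ be the reduction of $\delta/(q-1)$. Then $\ol R=\ol A[x]$ and
\[
\{x,a\}=\ell(\deg a)\,ax+\ol\delta(a)\qquad(a\in\ol A).
\]
Each $(\lambda^n-1)/(q-1)$ with $n\ge1$ is a unit of $\mathcal O$, with reduction $n\kappa$. Hence $\iota$ is defined over $\mathcal O$, and so is its inverse, by unitriangularity. It reduces to a Poisson isomorphism
\[
\ol\iota\colon\ol R[x^{-1}]\to\ol A[x^{\pm1}],\qquad
\ol\iota(a)=\sum_{n\ge0}\frac{\ol\delta^{\,n}(a)\,x^{-n}}{\kappa^n\,n!},
\]
where $\{x,a\}=\ell(\deg a)\,ax$ in the target (cf.\ \cite{LL}). Using $\ol\delta$ and $\ol\iota$, we define stable and fixed primes and the operations $\natural$, $\flat$, $\circ$ as before.

\begin{proposition}\label{prop:poisson}
Lemma~\ref{lem:two}, Lemma~\ref{lem:inner}{\rm(b)} and Theorem~\ref{thm:order} hold for $\ol R$.
\end{proposition}

\begin{proof}
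Two computations have to be changed. First, a graded Poisson ideal of $\ol A[x^{\pm1}]$ is preserved by the derivation $f\mapsto\ell(\deg f)f-x^{-1}\{x,f\}$. This derivation acts on $\ol Ax^n$ by $n\kappa$, so the ideal is extended from $\ol A$. Lemma~\ref{lem:two} follows.

Second, in Lemma~\ref{lem:inner} the ring $T$ is now a Laurent polynomial ring with bracket $\{t^a,t^b\}=\omega(a,b)t^{a+b}$. The derivation $\ol\delta$ is a finite sum of derivations $t^a\mapsto c(a)t^{a+m}$, with $c$ additive and $\deg t^m=\deg x$. Put $\phi(a)=\omega(m,a)-\ell(\deg t^a)$. The Jacobi identity for $x,t^a,t^b$ gives $c(a)\phi(b)=c(b)\phi(a)$. Since $\phi(m)=-\kappa\ne0$, the map $c$ is a multiple of $\phi$. Therefore
\[
\ol\delta(a)=\{d,a\}-\ell(\deg a)\,ad
\]
for some homogeneous $d$ of degree $\deg x$. The element $y=x-d$ satisfies $\{y,a\}=\ell(\deg a)\,ay$, and Lemma~\ref{lem:inner}(b) follows as before.

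Equation \eqref{eq:riccati} becomes $\ol\delta(d)=-\kappa d^2$. The proofs of Proposition~\ref{prop:flow}(a) and Theorem~\ref{thm:order} now apply unchanged, with $\sigma$ replaced by the identity.
\end{proof}

\subsection{Comparison of the posets}

For an ideal $P$ of $R$, let $\ol P$ be the image of $P\cap R_{\mathcal O}$ in $\ol R$.

\begin{theorem}\label{thm:limit}
There is an injection $\spc\colon\Sp R\to\Sp\ol R$, defined recursively by
\[
\spc(J^\natural)=\spc(J)^\natural,\qquad\spc(Q^\flat)=\spc(Q)^\flat,
\]
such that $\spc(P)$ is a minimal prime over $\ol P$. If $|\Sp R|=|\Sp\ol R|$, then $\spc$ is an isomorphism of posets.
\end{theorem}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. If $Q$ is fixed, then $\ol\delta(\ol A)\subset\ol Q\subset\spc(Q)$, so $\spc(Q)$ is fixed. Thus $\spc$ is well defined and injective.

The reduction of $Q^\flat$ is $\ol Q+x\ol R$. Since $\iota^{\pm1}$ are defined over $\mathcal O$, the reduction of $J^\natural$ becomes $\ol J[x^{\pm1}]$ after inverting $x$ and applying $\ol\iota$. The assertion on minimal primes follows.

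Suppose that the cardinalities agree. Then $\spc$ is bijective on each of the two families. So it is a bijection $\Sp A\to\Sp\ol A$ that matches the fixed primes. By induction this bijection is an isomorphism of posets.

If $Q$ is stable, then $\ol Q$ is $\ol\delta$-stable. In characteristic zero, so are the minimal primes over $\ol Q$. Hence $\spc(Q)$ is stable. By Lemma~\ref{lem:inner}(b) and Proposition~\ref{prop:poisson}, there are $|\Sp R|/2$ stable primes on each side. So $\spc$ matches the stable primes as well.

As $J^\circ$ is the largest stable prime below $J$, we get $\spc(J^\circ)=\spc(J)^\circ$. The result now follows from Lemma~\ref{lem:two} and Theorem~\ref{thm:order}(a), applied to $R$ and to $\ol R$.
\end{proof}

\begin{example}\label{ex:degenerate}
Take $x_2x_1=qx_1x_2+(q-1)^m$ with $m\ge1$ and $\deg x_1=-\deg x_2=1$. Then $R$ has two graded primes. The limit $\ol R$ has two graded Poisson primes if $m=1$, and four if $m\ge2$.
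\end{example}

\section{Bosonic extensions}\label{sec:boson}

In this last section we solve the recursion for the algebras $\hA(\ii)$. The braid symmetries turn the addition of a letter into an Ore extension by a generator of level $-1$. We keep track of the primes through normal elements of extremal weight, following an idea of Joseph \cite{Jos}.

\subsection{The algebras $\hA(\ii)$}

Fix a symmetrizable generalized Cartan matrix. Let $\alpha_i$ and $\alpha_i^\vee$ be the simple roots and coroots, $W$ the Weyl group, and $(\,,)$ an invariant form with $(\alpha_i,\alpha_i)\in2\Z_{>0}$. Choose a weight $\rho$ with $\langle\alpha_i^\vee,\rho\rangle=1$ for all $i$. Let $X$ be the root lattice and $k=\mathbb Q(q^{1/2})$.

The \emph{bosonic extension} $\hA$ has generators $f_{i,m}$ $(m\in\Z)$ of degree $(-1)^{m+1}\alpha_i$. For each $m$ they satisfy the quantum Serre relations, and for $m<n$,
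\[
f_{i,m}f_{j,n}=q^{-(\deg f_{i,m},\deg f_{j,n})}f_{j,n}f_{i,m}+\delta_{i,j}\delta_{m+1,n}\bigl(1-q^{(\alpha_i,\alpha_i)}\bigr).
\]
Let $\hA[m]$ be the subalgebra generated by the $f_{i,m}$, and $\hA_{\ge m}$ the one generated by all $\hA[n]$ with $n\ge m$.

\begin{theorem}[\cite{KKOP1,KKOP2}; see \cite{JLO,OP} for finite type]\label{thm:known}\hfill
\begin{enumerate}[\rm(a)]
\item Multiplication $\hA_{\ge0}\otimes\hA[-1]\to\hA_{\ge-1}$ is bijective.
\item There are automorphisms $T_i$ of $\hA$, acting on degrees by $s_i$, such that $T_i(f_{i,m})=f_{i,m+1}$ and $T_i(f_{j,m})\in\hA[m]$ for $j\ne i$.
\item For a word $\ii=(i_1,\dots,i_r)$, put $p_a=T_{i_1}\cdots T_{i_{a-1}}(f_{i_a,0})$. The monomials $p_r^{n_r}\cdots p_1^{n_1}$ form a basis of a subalgebra $\hA(\ii)\subset\hA_{\ge0}$. For $a<b$, the element $p_ap_b-q^{-(\deg p_a,\deg p_b)}p_bp_a$ lies in the subalgebra generated by $p_{a+1},\dots,p_{b-1}$.
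\end{enumerate}
\end{theorem}

For $a\in\hA_{\ge0}$, set
\[
\sigma_j(a)=q^{-(\alpha_j,\deg a)}a,\qquad E_j(a)=f_{j,-1}a-\sigma_j(a)f_{j,-1}.
\]
Then $E_j$ is a $\sigma_j$-derivation of $\hA_{\ge0}$ of degree $\alpha_j$. It sends generators to scalars, so it is locally nilpotent. By Theorem~\ref{thm:known}(a), it is the action of $f_{j,-1}$ on the module
\begin{equation}\label{eq:module}
\hA_{\ge-1}\Big/\sum_i\hA_{\ge-1}f_{i,-1}\;\cong\;\hA_{\ge0}.
\end{equation}
In particular, the $E_j$ satisfy the quantum Serre relations.

Theorem~\ref{thm:known}(c), applied to the word $(j,\ii)$, shows that $E_j$ preserves $\hA(\ii)$ and that
\begin{equation}\label{eq:step}
T_j^{-1}\hA(j,\ii)=\hA(\ii)[f_{j,-1};\sigma_j,E_j].
\end{equation}
By induction, every $\hA(\ii)$ is a quantum nilpotent algebra.

\begin{lemma}\label{lem:simple}
A nonzero graded ideal $I$ of $\hA(\ii)$ that is stable under all the $E_j$ contains $1$.
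\end{lemma}

\begin{proof}
We use induction on the length of $\ii$. Write $\ii=(i,\ii')$ and $B=T_i\hA(\ii')$, so that $\hA(\ii)=\bigoplus_nBf_{i,0}^n$. Applying $T_i$ to the relations between $f_{i,-2}$ and $\hA_{\ge0}$ gives $E_i(B)=0$. For $n\ge1$, the element $E_i(f_{i,0}^n)$ is a nonzero multiple of $f_{i,0}^{n-1}$. Hence $I'=T_i^{-1}(I\cap B)$ is a nonzero graded ideal of $\hA(\ii')$.

Let $a\in I'$ be homogeneous, and put $b=T_i(a)$ and $z=T_i(f_{j,-1})$. Then $T_iE_j(a)=zb-q^ebz$ for some integer $e$, and this element lies in $B$. If $j=i$, then $z=f_{i,0}$, so the element lies in $I$. If $j\ne i$, then $z\in\hA[-1]$ has nonzero degree. The element is then the result of the action of $z$ on $b$ in \eqref{eq:module}, so it again lies in $I$. Thus $I'$ is stable under all the $E_j$, and $1\in I'$.
\end{proof}

\subsection{Normal elements}

Let $\xi,\eta\in W\rho$. A nonzero homogeneous element $c$ of a graded domain has \emph{type} $(\xi,\eta)$ if
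\[
\deg c=\xi-\eta\quad\text{and}\quad cb=q^{(\xi+\eta,\deg b)}bc\ \text{ for all homogeneous }b.
\]

\begin{lemma}\label{lem:unique}
If a graded domain has elements of types $(\xi,u\rho)$ and $(\xi,u'\rho)$, then $u=u'$.
\end{lemma}

\begin{proof}
Commuting the two elements in both ways gives
\[
0=(\xi+u\rho,\xi-u'\rho)+(\xi+u'\rho,\xi-u\rho)=2(\rho,\rho-u^{-1}u'\rho).
\]
If $u\ne u'$, then $\rho-u^{-1}u'\rho$ is a nonempty sum of simple roots, and the right side is positive.
\end{proof}

In the next lemma, $A=\hA(\ii)$, and $R=A[x;\sigma,\delta]$ is the extension \eqref{eq:step}.

\begin{lemma}\label{lem:type}
Let $Q$ be stable, let $c\in A/Q$ have type $(\xi,\eta)$, and put $n=\langle\alpha_j^\vee,\eta\rangle$.
\begin{enumerate}[\rm(a)]
\item The element $c$ has type $(\xi,\eta)$ in $R/Q^+$.
\item Suppose that $Q$ is not fixed, and write $Q^+=J^\natural$. Then $n\ge0$, and the image of $E_j^n(c)$ in $A/J$ has type $(\xi,s_j\eta)$.
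\item If $n\ge0$, then $R/QR$ has an element of type $(\xi,s_j\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The commutation rule for $c$ extends to $D(A/Q)$, which contains $R/Q^+$. This proves (a). With $d$ as in Lemma~\ref{lem:inner}, we have
\begin{equation}\label{eq:string}
\delta(cd^m)=\bigl(q^{-(\alpha_j,\xi+\eta)}-q^{-(\alpha_j,\xi-\eta+m\alpha_j)}\bigr)\,cd^{m+1}\qquad(m\ge0).
\end{equation}
The scalar vanishes exactly when $m=n$.

(b) Here $d\ne0$. Since $\delta$ is locally nilpotent, \eqref{eq:string} forces $n\ge0$. Moreover, $c'=\delta^n(c)$ is a nonzero multiple of $cd^n$, and $\delta(c')=0$. As $J^\circ=Q$, the image $c''$ of $c'$ in $A/J$ is nonzero.

Identify $(R/Q^+)[x^{-1}]$ with $(A/J)[x^{\pm1};\sigma]$ through $\iota$. Then $d$ becomes $x$, and $c'$ becomes $c''$. So $c''$ is a multiple of $\iota(c)x^n$, where $\iota(c)$ has type $(\xi,\eta)$ by (a). For $b\in A/J$, this gives $c''b=q^{(\xi+\eta-n\alpha_j,\deg b)}bc''$. Also $\deg c''=\xi-\eta+n\alpha_j$, as required.

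(c) By \eqref{eq:riccati}, $(x-d)^n$ is a linear combination of the $d^mx^{n-m}$ with $0\le m\le n$. By \eqref{eq:string}, $cd^m\in A/Q$ for these $m$. Hence $cy^n\in R/QR$, where $y=x-d$. The relation $yb=\sigma(b)y$ shows that $cy^n$ obeys the commutation rule of type $(\xi,s_j\eta)$ with each $b\in D(A/Q)$. It does so with $y$ as well, because $(\xi+s_j\eta,\alpha_j)=(\xi-\eta,\alpha_j)$.
\end{proof}

\subsection{The Bruhat order}

The \emph{Demazure product} $w(\ii)$ is defined by $w(\emptyset)=1$ and $w(j,\ii)=\max(w(\ii),s_jw(\ii))$. We use the lifting property of the Bruhat order in the following form: if $s_ju>u$, then
\begin{equation}\label{eq:lifting}
v\le s_ju\iff\min(v,s_jv)\le u.
\end{equation}

\begin{theorem}\label{thm:boson}
Let $\ii=(i_1,\dots,i_r)$, $w=w(\ii)$ and $\xi=s_{i_1}\cdots s_{i_r}\rho$. There is a poset isomorphism
\[
[1,w]\longrightarrow\Sp\hA(\ii),\qquad u\longmapsto J_u,
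\]
such that $\hA(\ii)/J_u$ has an element of type $(\xi,u\rho)$.
\end{theorem}

\begin{proof}
For the empty word, $1\in k$ has type $(\rho,\rho)$. Assume the theorem for $A=\hA(\ii)$. We prove it for each word $(j,\ii)$.

\smallskip\noindent
\emph{Step 1.} Suppose that $J_u$ is not $E_j$-stable, and write $J_u^\circ=J_{u'}$. Lemma~\ref{lem:type}(b) and Lemma~\ref{lem:unique} give $u=s_ju'$ and $\langle\alpha_j^\vee,u'\rho\rangle\ge0$. Therefore $s_ju<u$ and $J_u^\circ=J_{s_ju}$.

\smallskip\noindent
\emph{Step 2.} We show conversely that $J_u$ is not $E_j$-stable when $s_ju<u$. For a reduced expression $u=s_{j_l}\cdots s_{j_1}$, put
\[
E_u=E_{j_l}^{n_l}\cdots E_{j_1}^{n_1},\qquad n_a=\langle\alpha_{j_a}^\vee,s_{j_{a-1}}\cdots s_{j_1}\rho\rangle>0.
\]
By the quantum Verma identities \cite[\S39.3]{Lus}, $E_u$ is independent of the reduced expression, up to a nonzero scalar.

Since $J_1=0$, there is $c\in A$ of type $(\xi,\rho)$. We claim that the image of $E_u(c)$ in $A/J_u$ has type $(\xi,u\rho)$; in particular, it is nonzero. If $u\ne1$, Lemma~\ref{lem:simple} gives an index $i$ such that $J_u$ is not $E_i$-stable. The claim then follows by induction on the length of $u$, from Step~1 and Lemma~\ref{lem:type}(b) for this $i$.

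Now let $s_ju<u$. Then $E_u(c)\in E_j(A)$, so $J_u$ is not fixed for $E_j$. If it were stable, Lemma~\ref{lem:type}(b) would give $\langle\alpha_j^\vee,u\rho\rangle\ge0$, which is false.

\smallskip\noindent
\emph{Step 3.} Let $R$ be the extension \eqref{eq:step}. By Steps~1 and~2 and Lemma~\ref{lem:inner}(b), its graded primes are
\[
P_u:=J_uR\quad\text{and}\quad P_{s_ju}:=J_u^+,\qquad\text{for }u\le w\text{ with }s_ju>u.
\]
The labels run once through $[1,w]\cup s_j[1,w]=[1,w(j,\ii)]$, and $P_v\cap A=J_{\min(v,s_jv)}$.

By Step~1, $P_v=J_v^\natural$ for all $v\le w$. These are all the graded primes not containing $x$. So for $v'\le w$, Lemma~\ref{lem:two} shows that $P_v\subset P_{v'}$ if and only if $v\le v'$. For $v'\not\le w$, we have $P_{v'}=J_{s_jv'}^\flat$. By Theorem~\ref{thm:order}(a) and Lemma~\ref{lem:two}(b), $P_v\subset P_{v'}$ if and only if $\min(v,s_jv)\le s_jv'$. By \eqref{eq:lifting}, this again means $v\le v'$.

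Finally, Lemma~\ref{lem:type}(a) and (c) show that $R/P_v$ has an element of type $(\xi,s_jv\rho)$. The isomorphism $T_j\colon R\to\hA(j,\ii)$ acts on degrees by $s_j$, so it carries this element to one of type $(s_j\xi,v\rho)$. Thus $v\mapsto T_j(P_v)$ is the required isomorphism.
\end{proof}

\end{document}
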